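# The phase transition for a quantum particle source from one quadratic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butz and Spohn showed that the particle number of a bosonic source passes from linear to exponential growth as the source strength increases. The main step is to find an unstable eigenvalue of $iH+\lambda|\phi\rangle\langle\phi|$ for an arbitrary self-adjoint $H$ and an arbitrary unit vector $\phi$. We obtain it in a few lines, by solving a quadratic equation with the contraction principle. The proof uses no energy cutoff, no spectral theorem and no complex analysis. It also gives an explicit sufficient source strength, a spectral gap, and convergence to a pure condensate. We add short proofs of the growth theorems for fermions.

## 1. The theorem and its background

Let $H$ be a self-adjoint operator on a complex Hilbert space $\mathcal H$, whose inner product is linear in the second variable. Let $\|\phi\|=1$ and $P=|\phi\rangle\langle\phi|$. We do not assume that $\phi$ lies in the domain $D(H)$. The one-particle density matrix of the source solves

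$$
\rho'=-i[H,\rho]+2|\lambda|P+\lambda(P\rho+\rho P),\qquad \rho(0)=0, \tag{1}
$$

with $\lambda>0$ for bosons and $\lambda<0$ for fermions. The particle number is $N(t)=\operatorname{tr}\rho(t)$. Put

$$
A=iH+\lambda P,\qquad J=(1-iH/\lambda)^{-1},\qquad \delta=\delta(\lambda)=\|J\phi-\phi\|.
$$

The main result of Butz and Spohn is the dynamical phase transition [1, Theorems 3.3 and 3.5]. We prove it in the following form, in which the bounds involving $\delta$ are additions.

**Theorem 1.**

**(a) Linear growth.** *Suppose $\tau=\int_0^\infty|\langle\phi,e^{-itH}\phi\rangle|\,dt<\infty$. If $\lambda<0$ or $0<\lambda<1/\tau$, then $\lim_{t\to\infty}N'(t)$ exists and lies between $2|\lambda|$ and $2|\lambda|/(1-\lambda\tau)^2$.*

**(b) Exponential growth.** *For every $H$ and $\phi$ we have $\delta(\lambda)\to0$ as $|\lambda|\to\infty$. If $\lambda>0$ and $\delta<1/4$, then $A$ has an eigenvalue $\alpha$ with*

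$$
|\alpha/\lambda-1|\le2\delta,\qquad \operatorname{Re}\alpha>\lambda/2,\qquad N(t)\ge e^{2t\operatorname{Re}\alpha}-1 .
$$

*In particular, $\alpha$ exists for all large $\lambda$, and $\alpha/\lambda\to1$.*

### Previous proofs

Part (a) has a short proof in [1], which we reproduce. The difficulty lies in (b). When $H$ is unbounded, $iH/\lambda$ is not a small perturbation of $P$, however large $\lambda$ is.

The proof in [1] introduces a spectral cutoff for $H$ and applies the stability theorem for Riesz projections on the low-energy subspace. It then bounds the resolvent along a contour on both spectral subspaces, and applies the stability theorem again to remove the cutoff.

The shortest alternative I know is the standard scalar method for rank-one perturbations:

1. Reduce the eigenvalue problem to $\lambda F(\alpha)=1$, where $F(z)=\langle\phi,(z-iH)^{-1}\phi\rangle$. This reduction is given, for example, by Davies [2].
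2. Show that the holomorphic functions $\lambda F(\lambda w)$ converge to $1/w$ uniformly near $w=1$.
3. Apply Rouché's or Hurwitz's theorem.

This amounts to inverting a Cauchy transform near infinity, as in Bercovici and Voiculescu [3]. Krapivsky, Mallick and Sels [4] analyse the scalar equation for a source on a lattice. This route is brief, but it relies on zero counting for holomorphic functions. Further theory is needed to pass from the zero to the multiplicity of the eigenvalue and to the long-time dynamics.

### What is new

We replace these arguments by the equation

$$
\xi=(J\phi-\phi)-\langle\phi,\xi\rangle J\xi .
$$

Its small solution gives the eigenvector $\phi+\xi$ directly. The resolvent is used at a single point, and the only estimate on it needed to solve the equation is $\|J\|\le1$. The bound on $\xi$ then yields a spectral gap and condensation (Section 4). The same equation with $\lambda<0$ shows that the fermionic current vanishes at large source strength (Section 5).

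Finding invariant subspaces by iterating a quadratic (Riccati) equation is a classical idea; see Stewart [5] and also [6]. The usual equation comes from the block matrix of $A$ with respect to $\mathbb C\phi\oplus\phi^\perp$, which requires $\phi\in D(H)$. Our equation avoids that decomposition and contains only bounded operators.

No result of [1] is used in the proofs. We do not treat the explicit example, the local limits or the semiclassical limit in [1, Theorems 3.6–3.10], which are separate results.

## 2. The evolution

A bounded perturbation of the generator of a unitary group generates a strongly continuous group, and Duhamel's formula holds [7, §III.1]. Write

$$
V_t=e^{-itH},\qquad U_t=e^{t(-iH+\lambda P)},\qquad U_t^*=e^{tA},
$$

and set $k(t)=\langle\phi,V_t\phi\rangle$ and $h(t)=\|U_t\phi\|$. Replacing $H$ by $-H$ exchanges $U_t$ and $U_t^*$. Duhamel's formula reads

$$
U_t\phi=V_t\phi+\lambda\int_0^t k(s)\,U_{t-s}\phi\,ds\qquad(t\in\mathbb R). \tag{2}
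$$

Equation (1) is $\rho'=A^*\rho+\rho A+2|\lambda|P$. As in [1], its solution is understood through variation of constants:

$$
\rho(t)=2|\lambda|\int_0^t|U_s\phi\rangle\langle U_s\phi|\,ds,\qquad\text{so}\qquad N'(t)=2|\lambda|\,h(t)^2. \tag{3}
$$

Differentiating for $f\in D(H)$ gives

$$
\frac{d}{dt}\|U_tf\|^2=2\lambda\,|\langle\phi,U_tf\rangle|^2. \tag{4}
$$

The integrated identity extends by density, so (4) holds for every $f$. Combining (3) with (4) for $U_t^*$ gives

$$
\langle f,\rho(t)f\rangle=\operatorname{sgn}(\lambda)\,\big(\|U_t^*f\|^2-\|f\|^2\big). \tag{5}
$$

## 3. Proof of Theorem 1

Since $H$ is self-adjoint, $J$ maps $\mathcal H$ onto $D(H)$ and $\|J\|\le1$.

**Lemma.** *Let $\lambda\ne0$ be real and suppose $\delta<1/4$. Then there are $\alpha\in\mathbb C$ and $0\neq\psi\in D(H)$ with*

$$
A\psi=\alpha\psi,\qquad \|\psi-\phi\|\le2\delta,\qquad|\alpha/\lambda-1|\le2\delta .
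$$

*Proof.* The map $\xi\mapsto (J\phi-\phi)-\langle\phi,\xi\rangle J\xi$ sends the closed ball $\|\xi\|\le2\delta$ into itself, because $\delta+4\delta^2\le2\delta$. It is a contraction there, because

$$
\|\langle\phi,\xi\rangle J\xi-\langle\phi,\eta\rangle J\eta\|\le(\|\xi\|+\|\eta\|)\,\|\xi-\eta\|\le4\delta\,\|\xi-\eta\|.
$$

Let $\xi$ be its fixed point, and put $c=\langle\phi,\xi\rangle$ and $\psi=\phi+\xi\ne0$. Then $\psi=J(\phi-c\xi)\in D(H)$. Applying $1-iH/\lambda$ gives

$$
iH\psi=\lambda(1+c)\,\xi,\qquad\text{while}\qquad\lambda P\psi=\lambda(1+c)\,\phi .
$$

Adding these yields $A\psi=\lambda(1+c)\psi$, and $|c|\le2\delta$. ∎

**Proof of (b).** For $f\in D(H)$ we have $\|Jf-f\|=\|JHf\|/|\lambda|\le\|Hf\|/|\lambda|\to0$. Since $D(H)$ is dense and $\|J\|\le1$, it follows that $\delta\to0$.

For $\lambda>0$ and $\delta<1/4$, the Lemma gives $\alpha$, and $\operatorname{Re}\alpha\ge\lambda(1-2\delta)>\lambda/2$. Since $\rho(t)\ge0$ and $U_t^*\psi=e^{\alpha t}\psi$, equation (5) gives

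$$
N(t)\ge\frac{\langle\psi,\rho(t)\psi\rangle}{\|\psi\|^2}=e^{2t\operatorname{Re}\alpha}-1. \qquad ∎
$$

**Proof of (a)**, following [1]. If $0<\lambda<1/\tau$, then $h$ is nondecreasing by (4), so (2) gives $h(t)\le1+\lambda\tau h(t)$. Hence $1\le h(\infty)\le(1-\lambda\tau)^{-1}$.

If $\lambda<0$, then $h$ is nonincreasing. By (2) and dominated convergence,

$$
1\le h(t)+|\lambda|\int_0^t|k(s)|\,h(t-s)\,ds\;\longrightarrow\;(1-\lambda\tau)\,h(\infty).
$$

Hence $(1-\lambda\tau)^{-1}\le h(\infty)\le1$. In both cases (3) gives the claim. ∎

This completes the proof of the phase transition. The remaining sections prove more.

## 4. Nondegeneracy and condensation

The proof in [1] also shows that $\alpha$ is isolated and simple. The introduction of [1] describes the formation of a pure condensate, although the theorems there give only the lower bound on $N(t)$. Both statements follow from the Lemma and (4).

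**Theorem 2.** *Let $\lambda>0$ and $\delta<1/4$. Then $\alpha$ is algebraically simple, and the rest of the spectrum of $A$ lies in the half-plane $\operatorname{Re}z\le\kappa$, where $\kappa=4\delta^2\lambda<\lambda/4$. Moreover, there are $C>0$ and a vector $\chi$ with $A^*\chi=\bar\alpha\chi$ and $\|\chi-\phi\|\le2\delta$ such that*

$$
e^{-2t\operatorname{Re}\alpha}\rho(t)\longrightarrow C\,|\chi\rangle\langle\chi|\qquad\text{in trace norm as }t\to\infty .
$$

*Proof.* Replacing $H$ by $-H$ replaces the normal operator $J$ by $J^*$, so it does not change $\delta$. The Lemma therefore gives $A^*\chi=\beta\chi$ with $\|\chi-\phi\|\le2\delta$ and $\operatorname{Re}\beta>\lambda/2$.

The subspace $\psi^\perp$ is invariant under $U_t$. Every $f$ in it satisfies $|\langle\phi,f\rangle|=|\langle\phi-\psi,f\rangle|\le2\delta\|f\|$. The same holds for $\chi^\perp$ and $U_t^*$. Integrating (4), we get for $t\ge0$

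$$
\|U_t|_{\psi^\perp}\|\le e^{\kappa t},\qquad\|U_t^*|_{\chi^\perp}\|\le e^{\kappa t}. \tag{6}
$$

Since $U_t\chi=e^{\beta t}\chi$ grows faster than this, $\langle\psi,\chi\rangle\neq0$. The identity $\langle A\psi,\chi\rangle=\langle\psi,A^*\chi\rangle$ then gives $\beta=\bar\alpha$.

Thus $\mathcal H$ is the direct sum of the closed $e^{tA}$-invariant subspaces $\mathbb C\psi$ and $\chi^\perp$. By (6), the integral $\int_0^\infty e^{-zt}e^{tA}\,dt$ converges on $\chi^\perp$ for $\operatorname{Re}z>\kappa$, and it inverts $z-A$ there. This proves the spectral assertions.

Finally, write $\phi=b\chi+f$ with $f\perp\psi$. Here $b=\langle\psi,\phi\rangle/\langle\psi,\chi\rangle$ is nonzero because $\|\psi-\phi\|<1$. By (6), $v(t):=e^{-\bar\alpha t}U_t\phi\to b\chi$. Then (3) and dominated convergence give, in trace norm,

$$
e^{-2t\operatorname{Re}\alpha}\rho(t)=2\lambda\int_0^te^{-2s\operatorname{Re}\alpha}\,|v(t-s)\rangle\langle v(t-s)|\,ds\longrightarrow\frac{\lambda|b|^2}{\operatorname{Re}\alpha}\,|\chi\rangle\langle\chi| . \qquad ∎
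$$

**Remark.** If $\phi\in D(H)$, then $\delta\le\|H\phi\|/\lambda$. Subtracting a real constant from $H$ does not change (1). So exponential growth and condensation occur whenever $\lambda>4\sigma$, where $\sigma=\|(H-\langle\phi,H\phi\rangle)\phi\|$ is the energy spread of the source state.

## 5. Fermions

We now prove the other general growth theorems of [1]. This section uses the spectral theorem and Plancherel's theorem.

Let $\mu$ be the spectral measure of $\phi$ for $H$, and let $K\cong L^2(\mu)$ be the closed span of $\{V_s\phi:s\in\mathbb R\}$. Thus $\dim K=n<\infty$ exactly when $\phi$ is a sum of $n$ eigenvectors with distinct eigenvalues. For $\lambda<0$, equations (3) and (4) show that $U_t$ is a contraction for $t\ge0$ and that the limiting current

$$
r(\lambda)=\lim_{t\to\infty}N'(t)=2|\lambda|\,h(\infty)^2
$$

exists.

**Theorem 3.** *Let $\lambda<0$.*

*(a) If $\phi\in D(|H|^{1/2})$, then $r(\lambda)\to0$ as $\lambda\to-\infty$.*

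*(b) $\lim_{t\to\infty}N(t)=\dim K$, whether finite or infinite.*

*(c) $r(\lambda)=0$ if and only if $\mu$ is singular with respect to Lebesgue measure.*

Part (a) is [1, Theorem 3.4], where $\phi\in D(H)$ is assumed. Part (b) is [1, Theorem 3.1]. Part (c) contains [1, Theorem 3.2] and includes the singular continuous case, which is not decided there. Such stability criteria also follow from the Sz.-Nagy–Foias model theory [8], so for (c) our contribution is the direct proof.

*Proof of (a).* For large $|\lambda|$, the Lemma applied to $-H$ gives $A^*\chi=\beta\chi$ with $\operatorname{Re}\beta<0$ and $\|\phi-\chi\|\le2\delta$. Since $U_t\chi\to0$, we have $h(\infty)\le2\delta$. Therefore

$$
r(\lambda)\le8|\lambda|\delta^2=8\int\frac{|\lambda|E^2}{\lambda^2+E^2}\,d\mu(E).
$$

The integrand tends to zero and is at most $|E|/2$, so dominated convergence applies. ∎

Parts (b) and (c) rest on two observations.

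**Comparison with the free evolution.** For $f\in D(H)$ put $x(s)=\langle U_s\phi,f\rangle$ and $y(s)=\langle V_s\phi,f\rangle$. Then

$$
\frac{d}{ds}\|U_s^*f-V_s^*f\|^2=2|\lambda|\big(\operatorname{Re}(\bar yx)-|x|^2\big)\le|\lambda|\big(|y|^2-|x|^2\big).
$$

Integrating, using (3), and extending by density gives, for all $f$,

$$
\|U_t^*f-V_t^*f\|^2+\tfrac12\langle f,\rho(t)f\rangle\le|\lambda|\int_0^t|\langle V_s\phi,f\rangle|^2\,ds. \tag{7}
$$

Let $Q$ be an orthogonal projection of finite rank. Compute $\operatorname{tr}\rho(t)$ in an orthonormal basis adapted to $Q$. On the range of $Q$ use $\rho(t)\le1$, which follows from (5), and on its kernel use (7). This gives

$$
N(t)\le\operatorname{rank}Q+2|\lambda|\int_0^t\|(1-Q)V_s\phi\|^2\,ds. \tag{8}
$$

**If $r(\lambda)=0$, then $U_t^*f\to0$ for all $f\in K$.** Since $|\langle\phi,U_t^*\phi\rangle|=|\langle\phi,U_t\phi\rangle|$, equation (4) gives $\|U_t^*\phi\|=h(t)\to0$. So the closed subspace $\{f:U_t^*f\to0\}$ contains $U_s^*\phi$ for every real $s$. By (2) for $-H$, it contains every $V_s^*\phi$, and hence all of $K$.

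*Proof of (b).* If $\dim K<\infty$, let $Q$ in (8) be the projection onto $K$. This gives $N(t)\le\dim K$.

For the reverse inequality, note that $N(t)\to\infty$ if $r(\lambda)>0$. If $r(\lambda)=0$, then (5) and the second observation give $\langle f,\rho(t)f\rangle\to\|f\|^2$ for $f\in K$. Summing over finite orthonormal sets gives $\lim N(t)\ge\dim K$. ∎

*Proof of (c).* Suppose $\mu$ is singular, and fix $\varepsilon>0$. Choose a compact Lebesgue-null set $S$ with $\mu(\mathbb R\setminus S)\le\varepsilon^2$. Partition $\mathbb R$ into intervals of length $\varepsilon/t$, and let $I_1,\dots,I_n$ be those that meet $S$. They lie in the $\varepsilon/t$-neighbourhood of $S$, whose Lebesgue measure tends to zero as $t\to\infty$. Hence $n=o(t)$.

Choose $E_j\in I_j$, and let $Q$ project onto the span of the vectors $1_{I_j}(H)\phi$. For $0\le s\le t$,

$$
\|(1-Q)V_s\phi\|^2\le\Big\|V_s\phi-\sum_je^{-isE_j}1_{I_j}(H)\phi\Big\|^2\le\varepsilon^2+\mu(\mathbb R\setminus S)\le2\varepsilon^2 .
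$$

By (8), $N(t)\le o(t)+4|\lambda|\varepsilon^2t$. Since $\varepsilon$ is arbitrary, $r(\lambda)=0$.

Now suppose $\mu$ is not singular. Choose a Borel set $B$ with $\mu(B)>0$ on which $\mu$ has a bounded density. Then $f=1_B(H)\phi$ is a nonzero vector of $K$, and $s\mapsto\langle V_s\phi,f\rangle$ is square integrable by Plancherel's theorem.

If $r(\lambda)=0$, apply (7) to $V_T^*f\in K$ and let $t\to\infty$. The second observation gives

$$
\|f\|^2\le|\lambda|\int_T^\infty|\langle V_s\phi,f\rangle|^2\,ds .
$$

The right side tends to zero as $T\to\infty$, which is a contradiction. ∎
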